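# A direct proof of Wang's representation formula for tensor waves in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian Wang derived a first-order representation formula for the tensor wave equation on a globally hyperbolic $(2+1)$-dimensional spacetime by descent from a Kirchhoff–Sobolev formula in $3+1$ dimensions. We prove it, under the same hypotheses, by applying the divergence theorem once to an explicit vector field in the original spacetime. We also restore three lapse factors that are misplaced in the arXiv statement, and show that each correction is necessary.

## 1. Introduction

**Known results.** In Minkowski space $\mathbb R^{2+1}$ the wave equation is solved by Poisson's formula. On curved backgrounds, the classical constructions of Hadamard [H] and Riesz [R] use an infinite sequence of transport equations, together with finite parts or analytic continuation; see also [F]. In $3+1$ dimensions, Klainerman and Rodnianski [KR] found a covariant formula that needs only one transport equation. Shao [S] generalized it and rederived it by integration by parts on the null cone.

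Wang [W, Theorem 2.3] obtained the counterpart in $2+1$ dimensions. To my knowledge hers is the only existing proof. It has four parts:

1. Pass to $M\times\mathbb R$ and identify the null cone there (Lemmas 2.4–2.6).
2. Compare the injectivity radii of the two spacetimes (Theorem 2.9).
3. Establish a Kirchhoff–Sobolev formula on $M\times\mathbb R$ (Proposition 2.10 and the Appendix).
4. Translate it back through fifteen identities for connection and curvature coefficients (Lemmas 2.2, 2.8 and 2.11).

**What is new.** We replace all four parts by one pointwise divergence identity and one limit. The identity rests on the symmetry of the Hessians of the time function and of the Lorentzian distance $\rho$ from the vertex. We integrate it over $\{\rho\ge\varepsilon\}$. The flux through $\{\rho=\varepsilon\}$ converges by dominated convergence, which handles the vertex and the light cone together.

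No representation formula, even the flat one, and no lemma of [W] is used in the proof. The tools are normal coordinates, the Gauss lemma, the Raychaudhuri equation and the divergence theorem.

Some ingredients are borrowed. The kernel is the leading term of Hadamard's elementary solution, and its expression in normal coordinates is classical [H, F]. Treating the kernel as a multiplier follows [S] and the appendix of [W]. Our abbreviations $L,\underline L,\Pi,q$ are suggested by Wang's null frame.

**A correction.** Read literally, the formula in the March 2017 arXiv text of [W] is false, because three lapse factors are lost in its derivation. The theorem below restores them. The hypotheses, the transport equation and all other terms are unchanged. Section 4 locates the three slips and gives a counterexample for each. All references to [W] are to that text; I have not compared it with the journal version.

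## 2. The theorem

Let $(M,g)$ be a smooth globally hyperbolic $(2+1)$-dimensional spacetime with
$$g=-n^2dt^2+g_{ij}\,dy^i dy^j .$$
Write $D$ for its connection, $\Box=g^{\alpha\beta}D_\alpha D_\beta$, and $\langle\cdot,\cdot\rangle$ for the full contraction of tensors. Curvature acts on tensors by
$$R(U,V)\phi=U^\alpha V^\beta(D_\alpha D_\beta-D_\beta D_\alpha)\phi .$$

The slices $\Sigma_t$ have future unit normal $T$, area element $d\mu$, and second fundamental form $\theta(U,V)=-g(D_UT,V)$. Thus $\operatorname{div}T=-\operatorname{Tr}\theta$, and $D_TT$ is the gradient of $\log n$ along the slices. The volume element is $dV=n\,d\mu\,dt$.

Fix $p\in M$ and put $\tau=t_p-t$. Consider the map that sends a time $t$ and a past direction at $p$ to the point at time $t$ on the geodesic with that direction. The *causal injectivity radius* $c_*$ is the supremum of those $c$ for which, on $0<\tau<c$, this map is defined and is a diffeomorphism onto its image, both for the timelike directions and, separately, for the null directions.

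Assume $0<t_p-t_0<c_*$, and let $\Omega=I^-(p)\cap\{t\ge t_0\}$. By global hyperbolicity, each point of $\Omega$ is joined to $p$ by a maximizing timelike geodesic [O, Ch. 14]. By assumption this geodesic is unique. Its length is the Lorentzian distance $\rho$.

The field $B=-\operatorname{grad}\rho$ is the past-directed unit tangent of these geodesics, so $B\rho=1$ and $D_BB=0$. Let $k=DB$ be the second fundamental form of the level sets of $\rho$, and $\hat k$ its trace-free part. Then $\operatorname{tr}k=\operatorname{div}B$. Taking the divergence of $D_BB=0$ gives the Raychaudhuri equation
$$B(\operatorname{tr}k)+\tfrac12(\operatorname{tr}k)^2=-\operatorname{Ric}(B,B)-|\hat k|^2. \tag{1}$$

Set
$$h=\rho\,g(B,T),\qquad b=\frac{\tau}{h},\qquad \tilde r=\sqrt{h^2-\rho^2}.$$
Define the unit vector $N$ tangent to $\Sigma_t$, and then $\underline B$ and $\underline N$, by
$$B=\frac{-hT+\tilde rN}{\rho},\qquad \underline B=\frac{-hT-\tilde rN}{\rho},\qquad \underline N=\frac{-\tilde rT+hN}{\rho}.$$
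Let $e$ be a unit vector orthogonal to $T$ and $N$, and put
$$\omega=-B\Big(\frac\rho h\Big),\qquad \underline\zeta=g(D_B\underline N,e),\qquad m=\operatorname{Tr}\theta-\frac{\tilde r^2}{h^2}\,\theta(N,N).$$

These are Wang's quantities. She writes $\mathbf b^{-1}\tau$ for $h$, $\boldsymbol\pi$ for $\theta$, and $\mathbf R*\phi$ for $R(T,N)\phi$; her angular derivative is $D_e$. The frame $N,e$ is undefined where $\tilde r=0$. There the integrands below are read in their smooth, frame-free form (8).

**Theorem.** *Let $0<t_p-t_0<c_*$. Let $\phi$ be a $C^2$ tensor field with $\Box\phi=F$, and let $J$ be a tensor at $p$ of the same type. Let $A$ solve*
$$D_BA+\Big(\tfrac12\operatorname{tr}k+\frac{n^{-1}b^{-1}-1}{\rho}\Big)A=0\ \text{ in }\Omega,\qquad \lim_{t\to t_p}\tau A=J. \tag{2}$$
*Then*
$$2\pi\langle\phi(p),J\rangle=-\int_\Omega\frac\tau\rho\langle F,A\rangle\,dV+I_1+I_2+I_3, \tag{3}$$
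*where all the integrals converge absolutely and*
$$
\begin{aligned}
I_1={}&\int_{\Omega\cap\Sigma_{t_0}}\Big\langle -D_{\underline B}\phi+\Big(\tfrac12\operatorname{tr}k-\frac h\rho m\Big)\phi,\ bA\Big\rangle\,d\mu,\\[4pt]
I_2={}&-2\int_\Omega\Big\langle\frac{\tilde r}{\rho}\,\underline\zeta\,D_e\phi+\frac{\rho}{\tilde r}\,\omega\,D_N\phi,\ bA\Big\rangle\,dV\\
&-\int_\Omega\Big[\langle D_e(nbA),D_e\phi\rangle+\frac{\rho^2}{h^2}\langle D_N(nbA),D_N\phi\rangle\Big]\frac{h}{n\rho}\,dV,\\[4pt]
I_3={}&\int_\Omega\Big\langle\frac{\tilde r}{\rho}R(T,N)\phi+\Big[\omega\operatorname{tr}k+\frac{\rho}{2h}\big(\operatorname{Ric}(B,B)+|\hat k|^2\big)\Big]\phi,\ bA\Big\rangle\,dV\\
&+\int_\Omega\Big[\Big(B+\tfrac12\operatorname{tr}k-\frac h\rho\,\omega\Big)m\Big]\langle\phi,bA\rangle\,dV .
\end{aligned}
$$

## 3. Proof

### Step 1. Removing the frame

Put
$$\lambda=\frac\rho h=\frac1{g(B,T)},\qquad E=bA,\qquad q=m-\tfrac12\lambda\operatorname{tr}k,$$
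$$v=\frac{\tilde r}{h}N,\qquad L=\lambda B=-T+v,\qquad \underline L=\lambda\underline B=-T-v=-2T-\lambda B.$$
Since $|v|^2=1-\lambda^2$, we have
$$\Pi:=g^{-1}+T\otimes T-v\otimes v=e\otimes e+\lambda^2N\otimes N .$$

Using in turn $D_BB=0$, $D_BT\perp T$ and $\lambda B=-T+v$, we get
$$\omega=-B\lambda=\lambda^2g(B,D_BT)=\lambda\,g(v,D_BT)=-v(\log n)-\theta(v,v). \tag{4}$$
Differentiating $T=(-hB+\tilde r\underline N)/\rho$ along $B$ gives $g(D_BT,e)=\tilde r\underline\zeta/\rho$. Hence the two expressions for $\Pi$, applied to $D_BT$, give
$$Y:=\Pi(D_BT)=D_BT-\frac\omega\lambda\,v=\frac{\tilde r}\rho\,\underline\zeta\,e+\frac\rho{\tilde r}\,\omega N. \tag{5}$$

Let $W=\tau A$, so that $E=W/h=\lambda W/\rho$. Since $B\tau=\tau/(nb\rho)$, equation (2) becomes
$$D_BW=\Big(\frac1\rho-\tfrac12\operatorname{tr}k\Big)W,\qquad D_BE=-\Big(\tfrac12\operatorname{tr}k+\frac\omega\lambda\Big)E. \tag{6}$$

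Finally, let $\mathcal T$ be the operator $B+\frac12\operatorname{tr}k-\omega/\lambda$. Since $B\lambda=-\omega$,
$$\mathcal Tq=\mathcal Tm+\omega\operatorname{tr}k-\tfrac12\lambda\big(B(\operatorname{tr}k)+\tfrac12(\operatorname{tr}k)^2\big). \tag{7}$$

By (1), (5) and (7), the integrands of $I_1,I_2,I_3$ are
$$
\begin{aligned}
f_1&=-\langle E,\ D_{\underline B}\phi+\lambda^{-1}q\phi\rangle,\\
f_2&=-2\langle E,D_Y\phi\rangle-(n\lambda)^{-1}\Pi^{\alpha\beta}\langle D_\alpha(nE),D_\beta\phi\rangle,\\
f_3&=\langle E,\ R(T,B)\phi+(\mathcal Tq)\phi\rangle .
\end{aligned}\tag{8}
$$

### Step 2. The divergence identity

Define a vector field on $\Omega$ by
$$P^\alpha=\big\langle E,\ \lambda^{-1}D^\alpha\phi+B^\alpha D_T\phi-T^\alpha D_B\phi-qB^\alpha\phi\big\rangle .$$
Contracting with $T$ and with $B$, and using $\underline B=-2\lambda^{-1}T-B$, gives
$$g(P,T)=f_1,\qquad g(P,B)=\langle E,\ q\phi-D_T\phi\rangle. \tag{9}$$
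We claim that
$$\boxed{\ \operatorname{div}P=\frac\tau\rho\langle F,A\rangle-f_2-f_3.\ } \tag{10}$$

To prove this, let $S=\operatorname{grad}\tau=T/n$ and
$$K=g(B,S)\,g^{-1}+B\otimes S-S\otimes B .$$
Then
$$P^\alpha=K^{\alpha\beta}\langle nE,D_\beta\phi\rangle-q\langle E,\phi\rangle B^\alpha .$$
We need two facts about $K$. First, $n\lambda K=g^{-1}+v\otimes T-T\otimes v=\Pi-L\otimes\underline L$, so
$$nK=\lambda^{-1}\Pi-B\otimes\underline L. \tag{11}$$
Second, $B$ and $S$ are gradients, so $\operatorname{grad}g(B,S)=D_BS+D_SB$. The vector $Z^\beta=nD_\alpha K^{\alpha\beta}$ is therefore
$$
\begin{aligned}
Z&=n\big(2D_BS+(\operatorname{div}B)S-(\operatorname{div}S)B\big)\\
&=2D_BT+(\operatorname{tr}k-2B\log n)\,T+(\operatorname{Tr}\theta+T\log n)\,B .
\end{aligned}\tag{12}
$$

By the product rule, $\operatorname{div}P$ is the sum of the following three terms. The second is evaluated with (11) and (6), and the third with (6).
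$$
\begin{aligned}
\langle nE,D_\alpha(K^{\alpha\beta}D_\beta\phi)\rangle
&=\langle E,\ \lambda^{-1}F-R(T,B)\phi+D_Z\phi\rangle,\\[3pt]
K^{\alpha\beta}\langle D_\alpha(nE),D_\beta\phi\rangle
&=(n\lambda)^{-1}\Pi^{\alpha\beta}\langle D_\alpha(nE),D_\beta\phi\rangle
+\Big(\tfrac12\operatorname{tr}k+\frac\omega\lambda-B\log n\Big)\langle E,D_{\underline L}\phi\rangle,\\[3pt]
-\operatorname{div}\big(q\langle E,\phi\rangle B\big)
&=-(\mathcal Tq)\langle E,\phi\rangle-q\langle E,D_B\phi\rangle .
\end{aligned}
$$
Compare this sum with (8), noting that $\lambda^{-1}E=\tau A/\rho$. It remains to check that the terms of the form $\langle E,D_\bullet\phi\rangle$ add up to $2\langle E,D_Y\phi\rangle$. Insert (12), $\underline L=-2T-\lambda B$ and $q=\operatorname{Tr}\theta-\theta(v,v)-\frac12\lambda\operatorname{tr}k$:
$$
\begin{aligned}
Z+\Big(\tfrac12\operatorname{tr}k+\frac\omega\lambda-B\log n\Big)\underline L-qB
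&=2D_BT-\frac{2\omega}\lambda T+\big(\theta(v,v)+v(\log n)-\omega\big)B\\
&=2D_BT-\frac{2\omega}{\lambda}(T+\lambda B)\\
&=2Y .
\end{aligned}
$$
The last two equalities are (4) and (5). This proves (10).

### Step 3. Integrability

Let $\mathcal C\subset T_pM$ consist of $0$ and the past causal vectors $x$ with $t(\exp_px)\ge t_0$. The causal directions form a closed disc, and each corresponding geodesic crosses $\Sigma_{t_0}$ transversally. Hence $\mathcal C$ is compact.

The differential of $\exp_p$ is invertible at $0$ and, by hypothesis, at every timelike $x\in\mathcal C$. At a null $x\in\mathcal C$, the hypothesis makes it injective on $x^\perp$, the tangent plane of the null cone. The Gauss lemma [O, Ch. 5],
$$g\big((d\exp_p)_x x,\ (d\exp_p)_x w\big)=g_p(x,w),$$
puts its kernel inside $x^\perp$. So it is invertible there too.

We may therefore pull $g$, $t$ and $\phi$ back to a neighbourhood of $\mathcal C$, and identify $\Omega$ with the timelike part of $\mathcal C$. Use orthonormal linear coordinates $x=(x^0,x')$ with $\partial_0=-T$ at the origin. Then
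$$\rho^2=(x^0)^2-|x'|^2,\qquad X:=x^\alpha\partial_\alpha=\rho B,\qquad dV=j\,dx,$$
where $j$ is smooth and positive and $j(0)=1$. All bounds below refer to components in these coordinates and are uniform on $\Omega$. Three quantities are smooth on all of $\mathcal C$:

* The function $h=g(X,T)=x^0+O(|x|^2)$ is positive on $\mathcal C\setminus\{0\}$. So $h$, $x^0$ and $|x|$ are comparable.
* We have $\rho\operatorname{tr}k=\operatorname{div}X-1=2+u$, where $u=X\log j=O(h)$.
* By (6), $D_X(j^{1/2}W)=0$. So $W$ is $j^{-1/2}$ times the parallel transport of $J$ along rays. In particular, (2) has a unique solution, $W$ is smooth, and $W(0)=J$.

Now $L=X/h$ is bounded and its first derivatives are $O(1/h)$. Hence $v$, $\Pi$, $m$, $Xm$ and, by (4), $\omega$ are bounded. Also
$$B,\ Y,\ \lambda^{-1}=O(h/\rho),\qquad E=O(h^{-1}),\qquad D(nE)=O(h^{-2}),$$
$$\rho^2\big(B(\operatorname{tr}k)+\tfrac12(\operatorname{tr}k)^2\big)=Xu+u+\tfrac12u^2=O(h).$$
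So $\mathcal Tq=O(1/\rho)$ by (7), and every term on the right of (10) is $O\big(1/(\rho x^0)\big)$. This is integrable on $\mathcal C$, because
$$\int_{|x'|<x^0}\frac{dx'}{\rho\,x^0}=2\pi\qquad\text{for every }x^0>0 .$$

On $\mathcal C\cap\Sigma_{t_0}$ the function $h$ has a positive lower bound, and $f_1=O(1/\rho)$. The gradient of the smooth function $\rho^2$ along this slice has length $2\tilde r=2\sqrt{h^2-\rho^2}$, which is nonzero where $\rho$ is small. Hence $f_1$ is integrable. For the same reason, $H_\varepsilon=\Omega\cap\{\rho=\varepsilon\}$ meets $\Sigma_{t_0}$ transversally for small $\varepsilon>0$.

### Step 4. The divergence theorem

The region $\Omega_\varepsilon=\Omega\cap\{\rho\ge\varepsilon\}$ is compact. Its boundary consists of two spacelike faces, with inward unit normals $T$ and $B$. Therefore
$$\int_{\Omega_\varepsilon}\operatorname{div}P\,dV=\int_{\Omega_\varepsilon\cap\Sigma_{t_0}}g(P,T)\,d\mu+\int_{H_\varepsilon}g(P,B)\,d\mu_{H_\varepsilon}. \tag{13}$$

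Parametrize $H_\varepsilon$ by $x=\varepsilon\xi$, where $\xi$ lies on the unit hyperboloid $\mathbb H^2\subset T_pM$ with its standard area element $d\sigma$. Contracting $j\,dx$ with $B=X/\rho$ gives $d\mu_{H_\varepsilon}=\varepsilon^2j\,d\sigma$. By (9), the last integral in (13) equals
$$\int_{\{\xi\in\mathbb H^2:\ \varepsilon\xi\in\mathcal C\}}\Big[\frac{\varepsilon^2}{h^2}\,j\,\big\langle W,\ hq\,\phi-hD_T\phi\big\rangle\Big]_{x=\varepsilon\xi}\,d\sigma(\xi).$$
Here $hq=hm-1-u/2=-1+O(h)$. As $\varepsilon\to0$, the domains exhaust $\mathbb H^2$ and the integrand tends pointwise to $-(\xi^0)^{-2}\langle J,\phi(p)\rangle$. Since $h$ is comparable to $\varepsilon\xi^0$, the integrand is bounded by a constant times $(\xi^0)^{-2}$. Moreover,
$$\int_{\mathbb H^2}\frac{d\sigma}{(\xi^0)^2}=2\pi\int_0^\infty\frac{\sinh s}{\cosh^2s}\,ds=2\pi .$$
By dominated convergence, the last integral in (13) tends to $-2\pi\langle\phi(p),J\rangle$.

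The other two integrals converge by Step 3. Using (9) and (10), the limit of (13) is
$$\int_\Omega\frac\tau\rho\langle F,A\rangle\,dV-I_2-I_3=I_1-2\pi\langle\phi(p),J\rangle ,$$
which is (3). $\qquad\blacksquare$

**Remark.** The proof gives slightly more than the theorem. Global hyperbolicity and the injectivity of $\exp_p$ served only to identify $\Omega$ with the timelike part of $\mathcal C$. If the integrals are taken in $T_pM$, then (3) holds whenever every past causal geodesic from $p$ reaches $\Sigma_{t_0}$ with no point conjugate to $p$, the endpoint included. The proof also applies word for word to sections of a vector bundle with a metric and a compatible connection, with $R$ the curvature of that connection.

## 4. The three lapse factors

This section is not needed for the proof. The formula printed in [W, Theorem 2.3] differs from (3) in exactly three places:

* **(a)** Its left side has an extra factor $n(p)$.
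* **(b)** Its $I_1$ has $A$ in place of $bA$.
* **(c)** The second integral of its $I_2$ has $nD(bA)$ in place of $D(nbA)$.

All three are bookkeeping slips. In the appendix of [W], both boundary fluxes carry the weight $b$. This weight is dropped in the limit at the vertex, where $b\to1/n(p)$, which produces (a). It is also omitted from the initial term of Proposition 2.10, which produces (b). Slip (c) arises in the proof of the main theorem, where the angular Laplacian is integrated by parts against a measure containing $n$, and $n$ is not differentiated.

**Proposition.** *If any nonempty set of the changes* (a), (b), (c) *is made in* (3), *the resulting statement is false, already for scalar $\phi$ and $J=1$.*

*Proof.* For each change we give an example in which it destroys the identity while the other two have no effect.

For (a) and (b), take Minkowski space with a reparametrized time, $g=-n(t)^2dt^2+|dy|^2$, and $p=(t_p,0)$. Then
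$$h=\int_t^{t_p}n(s)\,ds,\qquad \rho^2=h^2-|y|^2,\qquad \operatorname{tr}k=\frac2\rho,\qquad A=\frac1\tau,\qquad bA=\frac1h .$$
Here $I_2=I_3=0$, with or without (c).

For (a), take $n\equiv2$ and $\phi=(t-t_0)^2$. Then $I_1=0$, with or without (b). Since $F=-1/2$, the right side of (3) is $2\pi(t_p-t_0)^2=2\pi\phi(p)$. Change (a) doubles the left side.

For (b), take $\phi\equiv1$, and choose $n$ with $n(t_p)=1$ and $h_0:=h(t_0)\ne t_p-t_0$. The left side is $2\pi$, with or without (a). With (b), the right side is
$$\frac1{t_p-t_0}\int_{|y|<h_0}\frac{dy}{\sqrt{h_0^2-|y|^2}}=\frac{2\pi h_0}{t_p-t_0}\ne2\pi .$$

For (c), take any spacetime in which the spatial gradient of $n$ is nonzero at some point $z\in\Omega$ with $t(z)>t_0$. Let $\phi=\chi(t)\log n$, where $\chi\ge0$ is smooth, compactly supported in $(t_0,t_p)$, and positive at $t(z)$. Then $\phi$ vanishes near $p$ and near $\Sigma_{t_0}$, so (a) and (b) have no effect. Since $\Pi(dt,\cdot)=0$, change (c) adds
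$$\int_\Omega\chi(t)\,\frac{W}{\rho}\,\Pi(d\log n,d\log n)\,dV$$
to the right side of (3). This is strictly positive, because $W=j^{-1/2}>0$ and $\Pi$ is positive definite on the slices. $\qquad\blacksquare$
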